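\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb}

\newcommand{\Y}{{\rm Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ga}{\Gamma}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\ts}{\,}
\DeclareMathOperator{\Sp}{Specm}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[FINITENESS THEOREM FOR YANGIANS]{A SHORT PROOF OF THE FINITENESS
THEOREM FOR HARISH-CHANDRA MODULES OVER YANGIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Futorny, Molev and Ovsienko
that a character of the Gelfand--Tsetlin subalgebra $\Ga$ of the restricted
Yangian $\Y_p(\gl_2)$ has only finitely many irreducible extensions, and that
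their weight spaces are finite-dimensional. The argument reduces the theorem
to the fact that a polynomial has finitely many monic divisors. We also show
that an eigenvector of $\Ga$ in an irreducible module is determined by its
character up to a scalar. This yields the theorem in its strong form, for
maximal left ideals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All algebras and modules below are defined over an algebraically closed field
$\Bbbk$ of characteristic zero. Let $\Ga$ be a finitely generated commutative
subalgebra of an algebra $U$. Given a $U$-module $M$ and a maximal ideal
$\bm\in\Sp\Ga$, put
\[
M(\bm)=\{\eta\in M\ |\ \bm^k\eta=0\ \text{ for large }k\}.
\]
If $M$ is finitely generated and is the sum of these subspaces, then it is
said to be a {\em Harish-Chandra module}. One says that $\bm$ {\em extends\/}
to an irreducible module $M$ when $M(\bm)\ne0$. Drozd, Futorny and Ovsienko
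\cite{dfo} set up a general theory of such extensions, and Ovsienko \cite{o}
showed that there are finitely many of them for the Gelfand--Tsetlin
subalgebra of ${\rm U}(\gl_n)$.

Now let $U=\Y=\Y_p(\gl_2)$ be the Yangian of level $p$, and let $\Ga$ be
generated by the coefficients of the quantum determinant and of the polynomial
$T_{22}(u)$. The main theorem of Futorny, Molev and Ovsienko
\cite[Theorem~7.2]{fmo} makes three assertions about an arbitrary
$\bm\in\Sp\Ga$. Only finitely many maximal left ideals contain $\Y\bm$. There
are finitely many irreducible modules to which $\bm$ extends. All spaces
$M(\bn)$ of these modules are finite-dimensional.

The proof in \cite{fmo} first shows that $\Y$ is free over $\Ga$ and constructs
the generic modules explicitly. From these it builds a faithful representation
by infinite matrices of rational functions, proves that certain
$\Ga$-bimodules are finitely generated, and finally passes to the completed
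category of \cite{dfo}. This method grew into the theory of Galois orders
\cite{fo:go,fo:fc}, which covers all finite $W$-algebras of type $A$
\cite{fmo:w}. The shortest proof known to us combines Hartwig's criterion for
a Galois order \cite{h}, which makes freeness unnecessary, with the finiteness
theorem of \cite{fo:fc} or its treatment by Webster \cite{w}; see also the
recent account of Schwarz \cite{s}. It still needs an embedding into a skew
group ring, the finite generation of bimodules, and the analysis of their
completions. In return, that theory applies to many other algebras and gives
explicit bounds, which we do not pursue. A classification of the irreducible
modules by means of diagram algebras is given in \cite{ktwwy,w}.

Our proof takes place inside a single module and uses none of these
constructions. Suppose that $M$ is generated by an eigenvector $\xi$ of $\Ga$
with $T_{22}(u)\xi=\beta(u)\xi$. The raising and lowering Drinfeld generators
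commute modulo $\Ga$. So, up to shorter words, a vector of weight $\mu(u)$ can
be reached from $\xi$ either by raising first or by lowering first. The two
intermediate weights are polynomials $\nu(u)$ and $\nu'(u)$, and
\[
\nu(u)\ts\nu'(u)=\beta(u)\ts\mu(u).
\]
This equation has finitely many solutions, so the weight space is
finite-dimensional (Proposition~\ref{prop:key}). The second and third
assertions follow at once.

The first assertion needs more. It would fail if an irreducible module had two
independent vectors annihilated by $\bm$ (Remark~\ref{rem:need}), and the
result of \cite{dfo} from which it is deduced in \cite{fmo} concerns only
isomorphism classes and dimensions. We rule out this possibility by a second
application of Proposition~\ref{prop:key} (Proposition~\ref{prop:one}). All
three assertions are collected in Theorem~\ref{thm:main}. The only fact about
Yangians that its proof takes from the literature is that the quantum
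determinant \eqref{qdet} is central. Section~\ref{sec:free} is independent of
this proof. It recovers the other general result of \cite{fmo}, that $\Y$ is
free over $\Ga$ and every character has an extension.

Several ingredients are borrowed. The relations of Lemma~\ref{lem:rel} are
Drinfeld's \cite{d}; see \cite[Section~5]{bk}. Following the change of an
eigenvalue under the Drinfeld generators is the basic technique of the theory
of $q$-characters \cite{kn,fr}. Lemma~\ref{lem:cyc} is an elementary form of
the description of a half of the Yangian by symmetric polynomials, which goes
back to the shuffle algebras of Feigin and Odesskii; see \cite{t}. Counting
irreducible modules by means of $\Y/\Y\bm$ is standard \cite{fo:fc,w}, and the
choice of an extremal weight in Proposition~\ref{prop:one} imitates highest
weight theory. We have not found the divisibility argument of
Proposition~\ref{prop:key}, or the statement of Proposition~\ref{prop:one}, in
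earlier work.

\section{Preliminaries}

\subsection{The Yangian of level $p$}
Fix an integer $p\geq1$. The algebra $\Y=\Y_p(\gl_2)$ is generated by the
coefficients of the polynomials
\[
T_{ij}(u)=\delta_{ij}\ts u^p+t_{ij}^{(1)}u^{p-1}+\cdots+t_{ij}^{(p)},
\qquad i,j\in\{1,2\},
\]
and its defining relations are
\begin{equation}\label{defrel}
\begin{aligned}
(u-v)\ts[T_{ij}(u),T_{kl}(v)]&=T_{kj}(u)\ts T_{il}(v)-T_{kj}(v)\ts T_{il}(u)\\
&=T_{il}(v)\ts T_{kj}(u)-T_{il}(u)\ts T_{kj}(v).
\end{aligned}
\end{equation}
The second line results from the first on exchanging $(i,j,u)$ with $(k,l,v)$.
Taking $(k,l)=(i,j)$ shows that $T_{ij}(u)$ commutes with $T_{ij}(v)$. Write
$A(u)=T_{22}(u)$. The {\em quantum determinant}
\begin{equation}\label{qdet}
\begin{aligned}
D(u)&=T_{11}(u)\ts A(u-1)-T_{21}(u)\ts T_{12}(u-1)\\
&=T_{11}(u-1)\ts A(u)-T_{12}(u-1)\ts T_{21}(u)
\end{aligned}
\end{equation}
has central coefficients; see \cite[Chapter~1]{m}. The commutative subalgebra
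$\Ga$ is generated by the coefficients of $A(u)$ and $D(u)$.

\subsection{Drinfeld generators}
Since $A(u)$ is monic, it is invertible in $\Ga((u^{-1}))$. Define the series
$x^\pm(u)=\sum_{a\geq0}x^\pm_a\ts u^{-a-1}$ by
\begin{equation}\label{xdef}
x^+(u)=T_{12}(u)\ts A(u)^{-1},\qquad x^-(u)=T_{21}(u)\ts A(u)^{-1}.
\end{equation}
One can solve \eqref{xdef} and \eqref{qdet} for $T_{12}(u)$, $T_{21}(u)$ and
$T_{11}(u)$. Hence $\Ga$ and the elements $x^\pm_a$ generate $\Y$. The next
lemma is classical, and we include the calculation for completeness.

\begin{lem}\label{lem:rel}
The following hold for all $a,b\geq0$.
\begin{enumerate}
\item $A(u)\ts x^\pm_a\ts A(u)^{-1}=x^\pm_a\mp\sum_{j\geq0}x^\pm_{a+j}\ts u^{-j-1}$.
\item $[x^+_a,x^-_b]\in\Ga$.
\item $[x^+_a,x^+_b]$ is a linear combination of the $x^+_ix^+_j$ with
$i+j=a+b-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write \eqref{defrel} for $[A(u),T_{12}(v)]$ and $[A(u),T_{21}(v)]$, using the
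first and the second line respectively, and multiply by $A(v)^{-1}$ on the
right. This gives
\begin{equation}\label{Ax}
(u-v)\ts A(u)\ts x^\pm(v)=\big((u-v\mp1)\ts x^\pm(v)\pm x^\pm(u)\big)A(u).
\end{equation}
Part (1) follows, because
\begin{equation}\label{dd}
\frac{x^\pm(v)-x^\pm(u)}{u-v}=\sum_{a,j\geq0}x^\pm_{a+j}\ts v^{-a-1}u^{-j-1}.
\end{equation}

Next substitute $T_{12}=x^+A$ and $T_{21}=x^-A$ into the relations
\[
[T_{12}(u),T_{12}(v)]=0,\qquad
(u-v)\ts[T_{12}(u),T_{21}(v)]=T_{11}(v)A(u)-T_{11}(u)A(v).
\]
Moving $A(u)A(v)$ to the right by \eqref{Ax} and cancelling it, we get
\begin{align*}
(u-v)\ts[x^+(u),x^+(v)]&=-\big(x^+(u)-x^+(v)\big)^2,\\
(u-v+1)\ts[x^+(u),x^-(v)]&=\big(T_{11}(v)A(v)^{-1}-x^-(v)\ts x^+(v)\big)\\
&\qquad-\big(T_{11}(u)A(u)^{-1}-x^+(u)\ts x^-(u)\big).
\end{align*}
The first identity and \eqref{dd} give (3). Setting $v=u\mp1$ in \eqref{Ax}
yields $A(u)\ts x^\pm(u\mp1)=x^\pm(u)A(u)$. So, by \eqref{qdet}, the two
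brackets on the right of the second identity equal
\[
D(v)A(v)^{-1}A(v-1)^{-1}\qquad\text{and}\qquad D(u+1)A(u)^{-1}A(u+1)^{-1}.
\]
Their coefficients lie in $\Ga$. This proves (2), since multiplication by
$u-v+1$ is injective on series with coefficients in the vector space $\Y/\Ga$.
\end{proof}

\subsection{Weights}
An {\em eigenvector\/} in a $\Y$-module is a vector $\xi\neq0$ with
$\Ga\xi=\Bbbk\ts\xi$. If $M$ is generated by an eigenvector, then $D(u)$ acts on
$M$ by scalars. A character of $\Ga$ occurring in $M$ is therefore determined
by its value on $A(u)$. This value is a monic polynomial $\nu=\nu(u)$ of degree
$p$, which we call a {\em weight\/} of $M$. For a $\Ga$-subquotient $N$ of $M$
let $N_\nu$ be the joint generalized eigenspace of the coefficients of $A(u)$
with the eigenvalue $\nu(u)$. The nonzero spaces $M_\nu$ are exactly the
nonzero spaces $M(\bn)$. We write $|\nu|$ for the sum of the roots of $\nu$,
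counted with multiplicity. It is the eigenvalue of $-t_{22}^{(1)}$ on $M_\nu$.

Let $U^+_r$ be the span of the products $x^+_{a_1}\cdots x^+_{a_r}$, with
$U_0^+=\Bbbk$, and define $U^-_r$ in the same way. By Lemma~\ref{lem:rel}(1),
the conjugation
\[
\sigma_u(X)=A(u)\ts X\ts A(u)^{-1}
\]
maps $U^\pm_r$ into $U^\pm_r[[u^{-1}]]$.

\begin{lem}\label{lem:fin}
If $N$ is a finite-dimensional $\Ga$-submodule of a $\Y$-module, then so is
$U^\pm_rN$. If $\xi$ is an eigenvector of weight $\beta$, then every weight
$\nu$ of $U^\pm_r\xi$ satisfies $|\nu|=|\beta|\pm r$.
\end{lem}

\begin{proof}
The space $U^\pm_rN$ is $\Ga$-stable because $A(u)X=\sigma_u(X)A(u)$. By
\eqref{xdef}, $U_1^+N\subseteq\sum_kt_{12}^{(k)}N$ and
$U_1^-N\subseteq\sum_kt_{21}^{(k)}N$, so it is finite-dimensional by induction
on $r$. The last claim follows from $[t_{22}^{(1)},x^\pm_a]=\mp x^\pm_a$, which
is the coefficient of $u^{-1}$ in Lemma~\ref{lem:rel}(1).
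\end{proof}

\section{Modules generated by an eigenvector}

This section contains the main step of the proof.

\begin{prop}\label{prop:key}
Let $M=\Y\xi$, where $\xi$ is an eigenvector of weight $\beta$. Then $M$ is a
Harish-Chandra module, and for each of its weights $\mu$ we have
\begin{equation}\label{key}
M_\mu\subseteq\sum_{\nu\ts|\ts\beta\mu}
U^-_{|\nu|-|\mu|}\ts\big(U^+_{|\nu|-|\beta|}\ts\xi\big)_\nu.
\end{equation}
Here $\nu$ runs over those monic divisors of $\beta\mu$ of degree $p$ for which
$|\nu|-|\mu|$ and $|\nu|-|\beta|$ are nonnegative integers. In particular,
$\dim M_\mu<\infty$.
\end{prop}

\begin{proof}
Let $F_n$ be the span of the vectors obtained from $\xi$ by applying at most
$n$ of the generators $x^\pm_a$, and let $F_{-1}=0$. By Lemma~\ref{lem:fin},
each $F_n$ is a finite-dimensional $\Ga$-submodule. Their union is stable under
$\Y$, so it is $M$. Thus $M$ is a Harish-Chandra module.

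By Lemma~\ref{lem:rel}(2), exchanging adjacent factors $x^+_a$ and $x^-_b$ in a
word of length $n$ applied to $\xi$ does not change its class in $F_n/F_{n-1}$.
Hence
\[
ZX\xi\equiv XZ\xi\pmod{F_{n-1}}\qquad\text{for}\quad
X\in U^+_r,\quad Z\in U^-_s,\quad r+s=n,
\]
and these classes span $F_n/F_{n-1}$. The left side vanishes if $X\xi=0$, and
the right side vanishes if $Z\xi=0$. So there is a well-defined surjection
\[
\pi:\bigoplus_{r+s=n}U^+_r\xi\otimes U^-_s\xi\to F_n/F_{n-1},\qquad
X\xi\otimes Z\xi\mapsto ZX\xi+F_{n-1}.
\]
We have $A(u)\ts y\ts\xi=\beta(u)\ts\sigma_u(y)\ts\xi$ for every $y\in\Y$.
Applying this to $y=X$, $Z$ and $ZX$, and using that $\sigma_u$ is
multiplicative, we find
\[
\pi\circ\big(A(u)\otimes A(u)\big)=\beta(u)\ts A(u)\circ\pi.
\]
Therefore $(F_n/F_{n-1})_\mu$ is the sum of the images of the spaces
\[
(U^+_r\xi)_\nu\otimes(U^-_s\xi)_{\nu'}\qquad\text{with}\quad
\nu\ts\nu'=\beta\mu.
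\]
If such a space is nonzero, then Lemma~\ref{lem:fin} gives $r=|\nu|-|\beta|$
and $s=|\beta|-|\nu'|=|\nu|-|\mu|$. Its image is represented by vectors of
$U^-_s(U^+_r\xi)_\nu$.

Let $W$ be the right side of \eqref{key}. We have shown that
$(F_n)_\mu\subseteq W+F_{n-1}$. The sum defining $W$ is finite, so $W$ is a
finite-dimensional $\Ga$-submodule by Lemma~\ref{lem:fin}. Taking the
components of weight $\mu$ gives $(F_n)_\mu\subseteq W+(F_{n-1})_\mu$, and
\eqref{key} follows by induction on $n$.
\end{proof}

\section{Irreducible Harish-Chandra modules}

We now show that the eigenspaces of $\Ga$ in an irreducible module are
one-dimensional, and then deduce the main theorem.

\begin{lem}\label{lem:cyc}
If $\xi$ is an eigenvector, then $U^+_r\xi=\Ga\ts(x^+_0)^r\xi$ for all $r\geq0$.
\end{lem}

\begin{proof}
Let $\beta$ be the weight of $\xi$, and consider the linear surjection
\[
\Phi:\Bbbk[z_1,\dots,z_r]\to U^+_r\xi,\qquad
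z_1^{a_1}\cdots z_r^{a_r}\mapsto x^+_{a_1}\cdots x^+_{a_r}\ts\xi.
\]
Lemma~\ref{lem:rel}(1) says that, as series in $u^{-1}$,
\[
\beta(u)^{-1}A(u)\ts\Phi(g)=\Phi\Big(g\ts\prod_{i=1}^r\frac{u-z_i-1}{u-z_i}\Big).
\]
The coefficient of $u^{-n}$ in the logarithm of this product is
$-\frac1n\sum_i\big((z_i+1)^n-z_i^n\big)$. These polynomials are triangular in
the power sums, so they generate the algebra of symmetric polynomials. Hence
$\Phi(g)\in\Ga\ts\Phi(1)$ for every symmetric $g$.

By Lemma~\ref{lem:rel}(3), permuting the variables in a polynomial $g$ changes
$\Phi(g)$ by the image of a polynomial of lower degree. So the same is true of
replacing $g$ by its average over all permutations. Induction on the degree
now gives $\Phi(g)\in\Ga\ts\Phi(1)$ for every $g$.
\end{proof}

\begin{prop}\label{prop:one}
Let $M$ be an irreducible $\Y$-module with $M(\bm)\neq0$. Then the space
$E=\{\xi\in M\ |\ \bm\ts\xi=0\}$ is one-dimensional.
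\end{prop}

\begin{proof}
Clearly $E\neq0$, and every eigenvector generates $M$. Let $\mu$ be the weight
corresponding to $\bm$, and let $S$ be the set of weights of $M$ all of whose
roots are roots of $\mu$. This set is finite and contains $\mu$. So we can
choose $\lambda\in S$ such that $|\nu|-|\lambda|$ is not a positive integer for
any $\nu\in S$.

Take any eigenvector $\xi\in M$ whose weight $\beta$ belongs to $S$, and apply
\eqref{key} to $M_\lambda\neq0$. A nonzero summand is indexed by a weight $\nu$
of $M$ which divides $\beta\lambda$. Then $\nu\in S$, so the nonnegative integer
$|\nu|-|\lambda|$ is zero. Thus $r=|\lambda|-|\beta|$ is a nonnegative integer,
and by Lemma~\ref{lem:cyc}
\begin{equation}\label{top}
M_\lambda\subseteq U^+_r\xi=\Ga\ts(x^+_0)^r\xi.
\end{equation}
For an eigenvector $\xi\in M_\lambda$ we have $r=0$, so \eqref{top} gives
$\dim M_\lambda=1$. For a nonzero $\xi\in E$ we have $r=|\lambda|-|\mu|$, and
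\eqref{top} shows that $(x^+_0)^r\xi$ has a nonzero component in $M_\lambda$.
Taking this component is therefore an injective linear map $E\to M_\lambda$.
\end{proof}

\begin{thm}\label{thm:main}
For every $\bm\in\Sp\Ga$ the following hold.
\begin{enumerate}
\item Up to isomorphism, $\bm$ extends to only finitely many irreducible
$\Y_p(\gl_2)$-modules.
\item Each of them is a Harish-Chandra module $M$ with $\dim M(\bn)<\infty$ for
all $\bn\in\Sp\Ga$.
\item Only finitely many maximal left ideals of $\Y_p(\gl_2)$ contain
$\Y_p(\gl_2)\ts\bm$.
\end{enumerate}
\end{thm}

\begin{proof}
An irreducible module $M$ with $M(\bm)\neq0$ is generated by an eigenvector
annihilated by $\bm$, so (2) follows from Proposition~\ref{prop:key}. Such a
module is a quotient of $P=\Y/\Y\bm$, to which the same proposition applies.
If $M_1,\dots,M_k$ are pairwise non-isomorphic modules of this kind, then $P$
maps onto $M_1\oplus\cdots\oplus M_k$. Hence $P(\bm)$ maps onto
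$M_1(\bm)\oplus\cdots\oplus M_k(\bm)$, and $k\leq\dim P(\bm)<\infty$. This
proves (1).

A maximal left ideal $I\supseteq\Y\bm$ is the annihilator of the vector $1+I$
of the irreducible module $\Y/I$, and this vector is annihilated by $\bm$. By
Proposition~\ref{prop:one}, such a vector is unique up to a scalar. So $I$ is
determined by the isomorphism class of $\Y/I$, and (3) follows from (1).
\end{proof}

\begin{remark}\label{rem:need}
Any proof of part (3) has to contain Proposition~\ref{prop:one}. Indeed, the
endomorphisms of an irreducible module $M$ with $0<\dim M(\bm)<\infty$ are
scalars, so non-proportional vectors of $M$ have different annihilators. If
$\dim E\geq2$, the lines in $E$ would give infinitely many maximal left ideals
containing $\Y\bm$.
\end{remark}

\section{Freeness of $\Y_p(\gl_2)$ over $\Ga$}\label{sec:free}

To see that the finite sets in Theorem~\ref{thm:main} are nonempty, we reprove
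\cite[Theorem~3.4]{fmo}. The method is Kostant's \cite{ko}, as in
\cite{fo:kt,fmo}, but a dimension count replaces the induction used in
\cite{fmo}.

We need two standard facts. The first is the Poincar\'e--Birkhoff--Witt theorem
\cite{c}, \cite[Section~3]{bk}: for the filtration with $\deg t_{ij}^{(k)}=k$,
the algebra $\gr\Y$ is the polynomial algebra in the classes of the $4p$
generators. The second concerns homogeneous elements $g_1,\dots,g_n$ of positive
degree in a positively graded polynomial algebra $R$. If their common zero set
has codimension $n$, then they form a regular sequence. Consequently, if
homogeneous elements $b_j$ give a basis of $R/(g_1,\dots,g_n)$, then the
products $b_j\ts g_1^{k_1}\cdots g_n^{k_n}$ form a basis of $R$; see
\cite[Sections~1.1 and 2.1]{bh}.

\begin{thm}\label{thm:free}
The algebra $\Y_p(\gl_2)$ has a basis containing $1$ as a left and as a right
$\Ga$-module. Every $\bm\in\Sp\Ga$ extends to an irreducible module.
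\end{thm}

\begin{proof}
Regard $\gr\Y$ as the algebra of functions on the $4p$-dimensional space of
$2\times2$ matrices $(\tau_{ij}(u))$ of polynomials with
$\deg(\tau_{ij}-\delta_{ij}u^p)<p$. The classes in $\gr\Y$ of the $3p$
generators of $\Ga$ are the non-leading coefficients of $\tau_{22}$ and of the
determinant. Their common zeros are given by
\[
\tau_{22}=u^p,\qquad u^p\ts\tau_{11}-\tau_{21}\tau_{12}=u^{2p}.
\]
Here $\tau_{11}$ is determined by $\tau_{12}$ and $\tau_{21}$. Moreover,
$u^k\ts|\ts\tau_{12}$ and $u^{p-k}\ts|\ts\tau_{21}$ for some $0\leq k\leq p$,
which leaves $p$ free parameters. So the zero set has codimension $3p$.

Choose the elements $b_j$ as above, with $b_0=1$, and lift them to $\Y$. By
induction on the filtration, the lifts form a basis of $\Y$ over $\Ga$ on either
side. In particular, $\Y\bm=\bigoplus_jb_j\ts\bm\neq\Y$. If $I$ is a maximal left
ideal containing $\Y\bm$, then $\bm$ extends to $\Y/I$.
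\end{proof}

\end{document}
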